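\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\numberwithin{equation}{theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypo}[theorem]{Hypothesis}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\calE{\mathcal{E}}
\def\calO{\mathcal{O}}
\def\gotho{\mathfrak{o}}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator{\divis}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Radii of convergence of nonlinear differential equations}
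\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a finiteness theorem for the radius of convergence of nonlinear
differential systems, in any number of variables, over nonarchimedean fields of
residual characteristic zero. For polynomial systems of given dimension and
degree, the radius of convergence of the flow is given by a single piecewise
monomial formula in the coefficients and the initial condition. For any
derivation of a function field, the growth of the poles of the iterated
derivatives of a function is computed by a nef $\QQ$-divisor; in particular,
degrees of iterated Lie derivatives grow at a rational rate. Over $p$-adic fields
no exact formula of this kind exists, but the same formula holds asymptotically.
We also answer a question of Kedlaya and Xiao in the negative.
\end{abstract}

\tableofcontents

\section*{Introduction}

One cannot tell by looking at a nonlinear differential equation where its
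solutions will stop converging, because the answer depends on the initial
condition. For example, the matrix equation $Y'=Y^2$ has the solution
$x(1-tx)^{-1}$, whose radius of convergence is the reciprocal of the spectral
radius of $x$. Over a nonarchimedean field that spectral radius, although
defined by a limit, equals $\max_i |c_i(x)|^{1/i}$, where the $c_i$ are the
coefficients of the characteristic polynomial. We show in this paper that in
residual characteristic zero, every polynomial differential system admits a
finite formula of this sort.

For linear equations there is a large body of such results. Christol and Dwork
\cite{CD} studied the generic radius of convergence along an annulus. Kedlaya
and Xiao \cite{KX} showed that its logarithm is a polyhedral function of the
Gauss norms on a polyannulus, and treated the subsidiary radii as well.
Baldassarri and Di Vizio \cite{BDV} proposed to study the radius at all points
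of a Berkovich space; on curves, continuity and finiteness were then established
by Baldassarri, Pulita, Poineau and Kedlaya \cite{Bal,Pul,PP,K-curves}. In
residual characteristic zero, \cite{KX} led to Kedlaya's resolution of turning
points \cite{K2}, obtained independently by Mochizuki \cite{Moc}, and hence to
the theorem that the irregularity of a flat connection along all divisorial
valuations is computed by one nef divisor \cite{K3}. These arguments rely on
cyclic vectors, Newton polygons of differential operators and decompositions of
modules, none of which is available for a nonlinear system. There one has lower
bounds on the radius (see for instance \cite{SS}), but we know of no earlier
finiteness theorem in the literature.

Consider a system $y'=F(y)$ of $n$ equations of degree at most $d$. Let $R(F,x)$
be the radius of convergence of the solution with $y(0)=x$ together with its
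derivative with respect to $x$. For a generic initial condition, this is just the
radius of the solution. Our main result (Theorem~\ref{T:main}) provides an
integer $m$ and finite tuples $a,b$ of integer polynomials, depending only on $n$
and $d$, such that
\[
R(F,x)^{-m}=\frac{|\nabla^\mu b(F,x)|}{|\nabla^\mu a(F,x)|}
\]
for every pair $(F,x)$ over every nonarchimedean field of residual characteristic
zero. Here $\mu$ is the order of vanishing of $a$ at $(F,x)$, and $\nabla^\mu$
collects the partial derivatives of order $\mu$. There is also a version for
analytic systems (Theorem~\ref{T:analytic}).

Behind this lies a nonlinear counterpart of the theorem on irregularity
(Theorem~\ref{T:birational}). Let $\partial$ be a derivation of a function field
of characteristic zero, and let $f$ be an element killed by no power of
$\partial$. Then there is a nef $\QQ$-divisor $\Delta$ on some smooth projective
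model such that
\[
\limsup_{j\to\infty}\frac{-v(\partial^jf)}{j}=v(\Delta)
\]
for all divisorial valuations $v$. In particular,
$\limsup_j \deg(\partial^jf)/j$ is rational for every polynomial vector field.
This contrasts with iteration in discrete time, where the growth rate of degrees
can be transcendental \cite{BDJ}.

The proof has three parts. In Section~1 we bound the number of zeros of a
polynomial along a trajectory, throughout the disc of convergence of the flow, in
terms of dimension and degrees alone (Corollary~\ref{C:zeros}). The usual zero
estimates \cite{Gab,NY,BS} concern a point, or a region on which the vector field
is of controlled size; here the vector field may be arbitrarily large relative to
the disc. The main observation is that the number of zeros is a critical value of
a fixed algebraic function. We also show that a solution can only stop converging
at a radius where two of finitely many Taylor terms have equal size. In Section~2
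this leaves finitely many candidates for the radius, and a connectedness argument
assembles them into a divisor. In Section~3 we pass to arbitrary initial
conditions by approximation. The divisor $\Delta$ is reminiscent of Brunella's
leafwise Poincar\'e metric \cite{Bru} and of McQuillan's minimal models of
foliations by curves. We use neither these nor any reduction of singularities of
vector fields (for which see \cite{CS}); the only resolution theorem we need is
Hironaka's.

The hypothesis on the residual characteristic cannot be dropped from the exact
statements. In Subsection~\ref{S:p} we show that the formula nevertheless gives
the $p$-adic radius up to an arbitrarily small power of the size of the
coefficients, uniformly in $p$. We also give a counterexample to the piecewise
affinity left open in \cite[Remark~2.2.8]{KX}. We do not treat subsidiary radii,
and we do not make our constants explicit.

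\section{Flows on a disc}

In this section we study a single trajectory, keeping all bounds independent of
its initial condition.

\subsection{Setup}

\begin{convention}
A \emph{nonarchimedean field} is a field $K$ of characteristic zero, complete for
a nonarchimedean absolute value, which may be trivial. Its valuation ring is
$\gotho_K$ and its residual characteristic is $p$. Put $\omega=1$ if $p=0$ and
$\omega=|p|^{1/(p-1)}$ otherwise, so that $|j!|\ge\omega^j$. The norm of a tuple
or matrix is the maximum of the norms of its entries. For $g=\sum g_jt^j$, put
$|g|_\rho=\sup_j|g_j|\rho^j$ and $\theta g=tg'$. A \emph{meromorphic function} on
an open disc is a quotient of two power series converging there. Analytic spaces
are those of Berkovich \cite{Ber}.
\end{convention}

\begin{defn}\label{D:radius}
Let $F\in K[y_1,\dots,y_n]^n$, with Jacobian matrix $F'$, and let $x$ be a point
with coordinates in a nonarchimedean extension of $K$. Define formal series
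$y(t)$ and $U(t)$ by
\[
y'=F(y),\quad y(0)=x,\qquad U'=F'(y)U,\quad U(0)=I.
\]
The \emph{radius of convergence of the flow} is the least radius of convergence
$R(F,x)\in(0,\infty]$ of the entries of $y$ and $U$. It depends only on the
Berkovich point defined by $x$. For $\partial=\sum_iF_i\,\partial/\partial y_i$,
we have $y(t)=\sum_j(\partial^jy)(x)t^j/j!$ and $U=\partial y(t)/\partial x$.
\end{defn}

\begin{remark}\label{R:basic}
We will use the following facts.
\begin{enumerate}
\item[(a)] On the disc $|t|<R(F,x)$, the function $\det U$ is a nonzero solution
of a nonsingular linear equation of order one. So it has no zeros, and $U^{-1}$
converges on this disc.
\item[(b)] The radius does not change if we regard some coefficients $c$ of $F$,
or any other constants, as further unknowns satisfying $c'=0$. Indeed, the new
off-diagonal block of the variational matrix is
$U\int_0^tU^{-1}(\partial F/\partial c)(y)\,dt$.
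\item[(c)] Suppose that $x$ is given by a multiplicative norm on $K[y]$ for which
the $\partial/\partial y_i$ are bounded, such as the Gauss norm of a polydisc.
Then $U$ converges wherever $y$ does, so $R(F,x)$ is the radius of $y$ alone.
\end{enumerate}
\end{remark}

\begin{example}
At special initial conditions, the radius of $y$ alone obeys no finite formula.
Take $p=0$ and $\lambda\in\QQ$. The solution of $g''=2tg'-2\lambda g$ with
$g(0)=1$, $g'(0)=0$ has infinite radius if $\lambda$ is an even nonnegative
integer, and radius $1$ otherwise.
\end{example}

\begin{hypo}\label{H:zero}
For the rest of Section~1 and in Section~2, let $k$ be an algebraically closed
field of characteristic zero with the trivial absolute value. All nonarchimedean
fields are extensions of $k$; in particular $p=0$.
\end{hypo}

\subsection{Exponents as critical values}

\begin{defn}
We call $\rho>0$ \emph{irrational} for $K$ if $\rho\notin|K^\times|^{\QQ}$. Such
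radii are dense if $K$ is the completion of a finitely generated extension of
$k$. For $\rho$ irrational, the ring $\calE=K\langle\rho/t,t/\rho\rangle$ of
Laurent series converging on $|t|=\rho$ is a field. Each nonzero $g\in\calE$ has
exactly one term $g_\nu t^\nu$ of maximal norm, and we call $\nu$ the
\emph{exponent} of $g$ at $\rho$. The element $\theta^ig/g$ lies in
$\gotho_\calE$ and reduces to $\nu^i$. Moreover, $\theta$ maps $\gotho_\calE$
into its maximal ideal. If $g$ is a power series, its exponent is its number of
zeros in $|t|\le\rho$.
\end{defn}

\begin{lemma}\label{L:operator}
Let $V\subset\calE$ be a $K$-subspace of finite dimension $r$ containing $1$.
Then there exist $c_1,\dots,c_r\in\gotho_\calE$, with $c_1$ a unit, such that
$c_1\theta+\dots+c_r\theta^r$ kills $V$.
\end{lemma}
\begin{proof}
Put $u_1=1$. Given $u_1,\dots,u_l$ with exponents $\nu_1,\dots,\nu_l$, where
$l<r$, choose a nonzero $u_{l+1}\in V$ in which the coefficients of
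$t^{\nu_1},\dots,t^{\nu_l}$ vanish. We obtain a basis of $V$ with distinct
exponents. Put $c_r=1$ and consider the equations
\[
\sum_{i=0}^{r}c_i\,\theta^iu_l/u_l=0\qquad(l=1,\dots,r)
\]
in $c_0,\dots,c_{r-1}$. Their coefficients are integral, and their matrix reduces
to the Vandermonde matrix $(\nu_l^i)$, which is invertible because $p=0$. So they
have a solution in $\gotho_\calE$, and $\sum c_iT^i$ reduces to
$\prod_l(T-\nu_l)$. The equation for $l=1$ gives $c_0=0$, and $c_1$ reduces to
$\prod_{l>1}(-\nu_l)\ne0$.
\end{proof}

\begin{defn}\label{D:meromorphic}
Let $X$ be a smooth irreducible affine $k$-variety with a vector field
$\partial$. For $x\in X(K)$, a tangent vector $\xi$ at $x$, and $g\in\calO(X)$,
put
\[
\phi(g)=\sum_{j\ge0}(\partial^jg)(x)\frac{t^j}{j!},\qquad
\delta_\xi(g)=\sum_{j\ge0}\xi(\partial^jg)\frac{t^j}{j!}.
\]
Extend these to $\calO(X)[t]$ by $\phi(t)=t$ and $\delta_\xi(t)=0$. Then $\phi$
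is a homomorphism to $K[[t]]$ and $\delta_\xi$ is a derivation along $\phi$. Both
commute with $\theta$, if we let $\theta$ act on $\calO(X)[t]$ as
$t(\partial/\partial t+\partial)$. We say that the flow from $x$ is
\emph{meromorphic on $|t|<R$} if all the series $\phi(g)$ and $\delta_\xi(g)$ are
meromorphic on this disc.
\end{defn}

\begin{theorem}\label{T:exponents}
For $(X,\partial)$ as above and $h\in\calO(X)[t]$, there is a finite set
$\Sigma(h)\subset\ZZ$ with the following property. For any $K$, let $x\in X(K)$
be a point whose flow is meromorphic on $|t|<R$, and suppose that $\phi(h)\ne0$.
Then the exponent of $\phi(h)$ at every irrational $\rho<R$ belongs to
$\Sigma(h)$.
\end{theorem}
\begin{proof}
We may assume $h\ne0$. Put $n=\dim X$, $A=\calO(X)[t,h^{-1}]$, and
\[
\lambda_0=\theta h/h,\qquad\lambda_i=\theta^i\lambda_0.
\]
By \cite{Hir}, $\Spec A$ is open in a smooth projective variety $Y$ on which
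$\lambda_0,\dots,\lambda_{n+1}$ extend to morphisms to $\PP^1$. Let $Y^\circ$ be
the open set on which all of them are finite, and let $Z\subseteq Y^\circ$ be the
common zero set of $\lambda_1,\dots,\lambda_{n+1}$. Partition $Z$ into finitely
many smooth locally closed subvarieties $Z_s$. In characteristic zero,
$\lambda_0$ takes finitely many values on the locus in $Z_s$ where
$d(\lambda_0|_{Z_s})$ vanishes. Let $\Sigma(h)$ be the set of integers which occur
among these values for some $s$.

Now fix $x$ and $\rho$. The map $\phi$ extends to $A\to\calE$. Put
$\delta_0=\theta\circ\phi$, and let $\delta_1,\dots,\delta_n$ be the derivations
attached to a basis of the tangent space at $x$. The latter are linearly
independent modulo $t$ and kill $t$, whereas $\delta_0(t)=t$. So
$\delta_0,\dots,\delta_n$ are independent over the field of meromorphic functions
on $|t|<R$. They therefore form an $\calE$-basis of the space of $k$-derivations
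$A\to\calE$.

Put $u_l=\delta_l(h)/\phi(h)$. Since $\delta_l$ commutes with $\theta$, we have
$\delta_l(\lambda_{i-1})=\theta^iu_l$ for $i\ge1$. Apply Lemma~\ref{L:operator}
to the span of $1,u_0,\dots,u_n$, which has dimension $r\le n+2$. We find that
$\sum_ic_i\delta_l(\lambda_{i-1})=0$ for all $l$; that is,
\begin{equation}\label{E:relation}
c_1\,d\lambda_0+c_2\,d\lambda_1+\dots+c_r\,d\lambda_{r-1}=0
\qquad\text{in }\Omega_{A/k}\otimes_A\calE.
\end{equation}

Since $Y$ is proper, $\phi$ extends to a morphism $\Spec\gotho_\calE\to Y$. This
lands in $Y^\circ$ because the $\phi(\lambda_i)$ are integral. Let $q$ be the
induced point with values in the residue field. We have $|\phi(\lambda_i)|<1$ for
$i\ge1$, so $q$ lies in some $Z_s$. Also, $\lambda_0(q)$ is the exponent $\nu$ of
$\phi(h)$. As $Y$ is smooth, the pullback of $\Omega_{Y/k}$ to $\gotho_\calE$ is
free. Hence \eqref{E:relation} holds in this pullback, and can be reduced at $q$.
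On $Z_s$ the forms $d\lambda_1,\dots,d\lambda_{n+1}$ vanish, and $c_1$ is a unit.
Thus $d(\lambda_0|_{Z_s})$ vanishes at $q$, and $\nu\in\Sigma(h)$.
\end{proof}

\begin{corollary}\label{C:zeros}
Given $n,d,d'$, there is an integer $C$ with the following property. Let $K$ be
any nonarchimedean field with $p=0$. Let $F\in K[y]^n$ have degree at most $d$,
let $h\in K[t,y]$ have degree at most $d'$, and let $x\in K^n$. Then
$g=h(t,y(t))$ either vanishes identically or has at most $C$ zeros in
$|t|<R(F,x)$. In particular,
\[
|g|_\rho=\max_{j\le C}|g_j|\rho^j\qquad(\rho<R(F,x)).
\]
\end{corollary}
\begin{proof}
Regard the coefficients of $F$ and $h$ as further unknowns, by
Remark~\ref{R:basic}(b). We then have a single vector field and a single
polynomial, both defined over $\QQ$. Take $k=\overline\QQ$, replace $K$ by the
completion of $k(x)$, and apply Theorem~\ref{T:exponents} at irrational radii
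tending to $R(F,x)$.
\end{proof}

\subsection{Continuation across a circle}

The next result locates the obstruction to continuing a solution. The device of
passing to a suitable partial derivative of the equation goes back to Kaplansky
\cite{Kap}; see \cite{ADH} for its use in valued differential fields.

\begin{notation}
Let $B_\rho$ be the Banach algebra of $g\in K[[t]]$ with $|g|_\rho<\infty$. We say
that $g\in B_\rho$ is \emph{dominated} by a term $ct^\nu$ if
$|g-ct^\nu|_\rho<|c|\rho^\nu$. For $P\in K[X_0,\dots,X_s]$ and a multi-index
$\alpha$, put
\[
P[g]=P(g,\theta g,\dots,\theta^sg),\qquad
P_\alpha=\frac{1}{\alpha!}\frac{\partial^{|\alpha|}P}{\partial X^\alpha},\qquad
g^{[\alpha]}=\prod_i(\theta^ig)^{\alpha_i}.
\]
We write $e_0,\dots,e_s$ for the multi-indices of length one.
\end{notation}

\begin{prop}\label{P:continuation}
Let $P\ne0$ and $g\in B_\rho$ satisfy $P[g]=0$, and put $G_\alpha=P_\alpha[g]$.
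Suppose that the following conditions hold.
\begin{enumerate}
\item[(a)] Each nonzero $G_\alpha$ is dominated by a term
$c_\alpha t^{\nu_\alpha}$.
\item[(b)] If $|G_\alpha|_\rho=|G_\beta|_\rho\ne0$, then $\nu_\alpha=\nu_\beta$.
\end{enumerate}
Then the radius of convergence of $g$ is greater than $\rho$.
\end{prop}
\begin{proof}
Norms are taken at $\rho$ unless indicated. Note that $G_0=0$, and that some
$G_\alpha$ is a nonzero constant. For any $\beta$, Taylor's formula reads
\begin{equation}\label{E:taylor}
P_\beta[g+z]=G_\beta+\sum_i(\beta_i+1)G_{\beta+e_i}\theta^iz
+\sum_{|\gamma|\ge2}\binom{\beta+\gamma}{\gamma}G_{\beta+\gamma}z^{[\gamma]}.
\end{equation}
Suppose that $M=\max_i|G_{\beta+e_i}|$ is nonzero. By (a) and (b), the linear
part of \eqref{E:taylor} can be written as $\Lambda z+\Lambda'z$, where the
coefficients of $\Lambda'$ have norm less than $M$ and
\[
\Lambda=ct^\nu\ell(\theta),\qquad|c|\rho^\nu=M,
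\]
for some $\ell\in\gotho_K[T]$ with nonzero reduction. Since $p=0$, there is an
integer $j_0$ such that $|\ell(j)|=1$ for $j\ge j_0$. Write $g_{<N}$ for the sum
of the terms of $g$ of degree less than $N$.

\textbf{Step 1.} Put $|h|_\ess=\limsup_j|h_j|\rho^j$. This is a nonarchimedean
seminorm on $B_\rho$, bounded by the norm and vanishing on polynomials, and
$|\Lambda h|_\ess=M|h|_\ess$. We claim that $\epsilon=|g|_\ess$ is zero.

Suppose not. Among the $\alpha$ which maximize $|G_\alpha|\epsilon^{|\alpha|}$,
take one with $|\alpha|$ largest, and write $\alpha=\beta+e_i$. Then
$M=|G_\alpha|$ and
\[
|G_\beta|\le M\epsilon,\qquad
|G_{\beta+\gamma}|\epsilon^{|\gamma|}<M\epsilon\quad(|\gamma|\ge2).
\]
By (a), $|G_\beta|_\ess<M\epsilon$. Put $z=g_{<N}-g$ in \eqref{E:taylor}, so that
the left side is a polynomial. As $N\to\infty$, we have $|z|\to\epsilon$. So for
large $N$, both $\Lambda'z$ and the nonlinear terms have norm less than
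$M\epsilon$. It follows that $|\Lambda z|_\ess<M\epsilon$, which contradicts
$|z|_\ess=\epsilon$.

\textbf{Step 2.} We now know that $g_{<N}\to g$ in $B_\rho$. This time take
$\alpha$ with $G_\alpha\ne0$ and $|\alpha|$ least, and write $\alpha=\beta+e_i$.
Then $P_\beta[g]=0$ and $M\ne0$. With $\Lambda$ formed from this $\beta$, write
\[
P_\beta[g_{<N}+w]=\Lambda w+\Psi(w),\qquad
\Psi(w)=\sum_\gamma a_\gamma w^{[\gamma]},\quad a_\gamma\in K[t].
\]
As $N\to\infty$, the coefficient $a_0$ tends to zero, the linear coefficients tend
to those of $\Lambda'$, and the others stay bounded. We may thus choose first a
small $\eta>0$ and then $N\ge j_0$ so that $|g-g_{<N}|\le\eta$ and
\begin{equation}\label{E:contraction}
|a_\gamma|_\sigma\,\eta^{|\gamma|}<|c|\sigma^\nu\eta
\qquad\text{for all }\gamma
\end{equation}
when $\sigma=\rho$. These are finitely many strict inequalities involving
polynomials, so they also hold for some $\sigma=\rho'>\rho$.

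Let $\pi$ discard the terms of degree less than $N+\nu$. For
$\sigma\in\{\rho,\rho'\}$, the map $w\mapsto-\Lambda^{-1}\pi\Psi(w)$ is by
\eqref{E:contraction} a contraction of the ball
$\{w\in t^NB_\sigma:|w|_\sigma\le\eta\}$. The ball for $\rho'$ is contained in the
ball for $\rho$, so the two fixed points agree. The fixed point for $\rho$ is
$g-g_{<N}$. Hence $g\in B_{\rho'}$.
\end{proof}

\section{Flows over a function field}

We next start the flow at the generic point of a variety, and let the valuation
vary.

\subsection{Setup}

\begin{hypo}
Throughout this section, let $L$ be a finitely generated extension of $k$, of
transcendence degree $n$. Let $\partial$ be a $k$-derivation of $L$, and let
$f\in L$ satisfy $\partial^jf\ne0$ for all $j$.
\end{hypo}

\begin{defn}
A \emph{model} is a smooth projective $k$-variety with function field $L$. A
\emph{divisorial valuation} is a positive multiple of $\ord_E$, for $E$ a prime
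divisor on a model. Let $v$ be a real valuation of $L$, trivial on $k$. For a
divisor $\Delta$ on a model, let $v(\Delta)$ be the value of $v$ on a local
equation of $\Delta$ at the center of $v$; extend this linearly to
$\QQ$-divisors. Put
\[
\psi(v)=\limsup_{j\to\infty}\frac{-v(\partial^jf)}{j}.
\]
Thus $e^{-\psi(v)}$ is the radius of convergence of
$\sum_j(\partial^jf)t^j/j!$ for the absolute value $e^{-v}$.
\end{defn}

\begin{remark}\label{R:poles}
Let $\xi$ be a $k$-derivation of $L$. Let $z$ be a local equation of a divisor on
a model, such that $z^N\xi$ is regular. Then $\xi$ increases the order of a pole
along $z=0$ by at most $N+1$. This has two consequences. First, $\xi$ is bounded
for every divisorial valuation. Second, every model carries an effective very
ample divisor $A$ with $\divis(\partial^jf)+jA\ge0$ for all $j\ge1$.
\end{remark}

\begin{defn}
Let $E,E'$ be distinct components of a simple normal crossings divisor on a
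model, and let $W$ be a component of $E\cap E'$. For $0\le w\le1$, let $v_w$ be the
monomial valuation along $W$ with $v_w(E)=1-w$ and $v_w(E')=w$. We call this
family the \emph{edge} of $W$. It joins $\ord_E$ to $\ord_{E'}$, and $v_w$ is
divisorial when $w$ is rational.
\end{defn}

The following is a simple case of the estimates of Boucksom, Favre and Jonsson
\cite{BFJ}.

\begin{lemma}\label{L:edges}
The function $\psi$ is finite on divisorial valuations and continuous along each
edge.
\end{lemma}
\begin{proof}
Take $A$ as in Remark~\ref{R:poles} and put $G_j=\divis(\partial^jf)+jA$. The
multiplicity $\alpha_j$ of a prime divisor $E$ in $G_j$ lies between $0$ and
$G_j\cdot A^{n-1}=jA^n$. Hence $\psi(\ord_E)$ is finite.

Along an edge, $w\mapsto v_w(G_j)$ is concave and piecewise affine. Its slope at
$w=0$ is $\beta_j-\alpha_j$, where $\beta_j$ is the multiplicity of $W$ in
$(G_j-\alpha_jE)|_E$. We have
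\[
0\le\beta_j\le(jA-\alpha_jE)\cdot E\cdot A^{n-2}=O(j).
\]
The slope at $w=1$ is likewise $O(j)$. So the functions $v_w(\partial^jf)/j$ have
a common Lipschitz constant, and $\psi(v_w)$ is Lipschitz.
\end{proof}

\subsection{Candidates for the radius}

\begin{prop}\label{P:candidates}
There exist $m\ge1$ and $g_1,\dots,g_r\in L^\times$ such that for every divisorial
valuation $v$,
\[
m\psi(v)\in\{v(g_1),\dots,v(g_r)\}.
\]
\end{prop}
\begin{proof}
The subfield $L_0=k(f,\partial f,\dots)$ of $L$ is finitely generated. Let $X$ be
a smooth affine variety with function field $L_0$ on which $f$ and $\partial$ are
regular. Form $\phi:\calO(X)[t]\to L[[t]]$ at the tautological point $x\in X(L)$.
Given $v$, let $K$ be the completion of $L$, and put $R=e^{-\psi(v)}$. This is
positive and finite by Lemma~\ref{L:edges}.

We first check that the flow from $x$ is meromorphic on $|t|<R$. The tangent space
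at $x$ is spanned over $K$ by restrictions of derivations $\xi$ of $L$, and these
are bounded. So $\phi(f)$ and $\delta_\xi(f)$ converge on the disc. The same then
holds with $f$ replaced by any element of $k[t,f,\partial f,\dots]$. Every element
of $\calO(X)$ is a quotient of two elements of $k[f,\partial f,\dots]$, and $\phi$
is injective on $\calO(X)$. This proves the claim.

For $s=\dim X+1$, the elements $f,\theta f,\dots,\theta^sf$ of $\calO(X)[t]$ are
algebraically dependent. Choose a nonzero $P\in k[X_0,\dots,X_s]$ with $P[f]=0$,
and put $G_\alpha=\phi(P_\alpha[f])\in L[[t]]$. In the notation of
Theorem~\ref{T:exponents}, let $C\ge1$ be an upper bound for $\Sigma(f)$ and all
the sets $\Sigma(P_\alpha[f])$. Let $C'\ge C$ be an upper bound for the sets
$\Sigma((\theta-i)P_\alpha[f])$ with $0\le i\le C$. None of these data depends on
$v$.

Let $\rho$ tend to $R$ through irrational radii. We see that $\phi(f)$ and the
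$G_\alpha$ lie in $B_R$, and that the norm of a nonzero $G_\alpha$ in $B_R$ is
attained by a term $c_\alpha t^{\nu_\alpha}$ with $\nu_\alpha\le C$. The
coefficients of $G_\alpha-c_\alpha t^{\nu_\alpha}$ have the same absolute values
as those of $(\theta-\nu_\alpha)G_\alpha$. So this difference is either zero or
has its norm attained by a term of degree at most $C'$.

We claim that among the nonzero terms of degree at most $C'$ in the various
$G_\alpha$, there are two, $ct^i$ and $c't^{i'}$, with $i\ne i'$ and
$|c|R^i=|c'|R^{i'}$. Otherwise, by the previous paragraph,
Proposition~\ref{P:continuation} would apply to $\phi(f)$ at $R$. This is
impossible, as $R$ is the radius of convergence of $\phi(f)$. The claim says that
$(i-i')\psi(v)=v(c'/c)$. We may thus take $m=C'!$, and take for the $g$'s the
finitely many elements $(c'/c)^{m/(i-i')}$.
\end{proof}

\subsection{Variation of the generic radius}

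\begin{theorem}\label{T:birational}
There exist a model $Y$ and a $\QQ$-divisor $\Delta$ on $Y$ with the following
properties.
\begin{enumerate}
\item[(a)] (Finiteness) For every divisorial valuation $v$ of $L$, we have
$\psi(v)=v(\Delta)$.
\item[(b)] (Positivity) The divisor $\Delta$ is nef.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $m$ and $g_1,\dots,g_r$ from Proposition~\ref{P:candidates}. Choose a model
$Y$ on which each $g_i/g_{i'}$ defines a morphism to $\PP^1$, and put
\[
\Delta=\sum_E\psi(\ord_E)E,
\]
where $E$ runs over the prime divisors of $Y$. This is a $\QQ$-divisor, supported
on the components of the divisors $\divis(g_i)$.

Let $v$ be divisorial, with center $q\in Y$. If $q$ has codimension one, (a) holds
by definition. Otherwise, let $E_1,\dots,E_s$ be the components of the
$\divis(g_i)$ which pass through $q$. Choose a model $\pi:Y'\to Y$ on which $v$ is
given by a prime divisor, such that the preimage of $\overline{\{q\}}$ is a
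divisor whose union with the strict transforms of the $E_l$ has simple normal
crossings.

Form a graph $\Gamma$ of valuations as follows. Its vertices are the $\ord_E$ for
the prime divisors $E\subset Y'$ with $\pi(E)=\overline{\{q\}}$; one of these is
proportional to $v$. Its edges are those of the components of the intersections
$E\cap E'$ of two such divisors which map onto $\overline{\{q\}}$. These divisors
cover the fibre $\pi^{-1}(q)$, which is connected by Zariski's theorem. So
$\Gamma$ is connected. The strict transform of each $E_l$ meets $\pi^{-1}(q)$, and
this gives an edge from a vertex of $\Gamma$ to $\ord_{E_l}$. Adjoin these edges,
omitting the endpoints $\ord_{E_l}$. The result is a connected space $\Gamma'$ of
valuations, all centered at $q$.

By Proposition~\ref{P:candidates} and Lemma~\ref{L:edges}, $\Gamma'$ is covered by
the closed sets
\[
\Gamma_i=\{w\in\Gamma':m\psi(w)=w(g_i)\}.
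\]
For any $i,i'$, one of $g_i/g_{i'}$ and $g_{i'}/g_i$ lies in $\calO_{Y,q}$. So the
equality $w(g_i)=w(g_{i'})$ holds either for all $w\in\Gamma'$ or for none. Hence
any two of the $\Gamma_i$ are equal or disjoint, and $\Gamma'=\Gamma_i$ for some
$i$. By continuity along the adjoined edges,
$m\psi(\ord_{E_l})=\ord_{E_l}(g_i)$ for all $l$. Thus $g_i$ is a local equation of
$m\Delta$ at $q$, and $m\psi(v)=v(g_i)=v(m\Delta)$. This proves (a).

For (b), suppose first that $n\ge2$, and let $C\subset Y$ be an irreducible curve.
Choose a model $\pi:Y'\to Y$ with a prime divisor $E$ such that $\pi(E)=C$. Take
$A$ on $Y'$ as in Remark~\ref{R:poles}, with support containing that of
$\pi^*\Delta$. The pushforward of $\gamma=E\cdot A^{n-2}$ is a positive multiple of
$C$, and every prime divisor other than $E$ has nonnegative degree on $\gamma$.
Put
\[
\Delta_j=\pi^*\Delta+\tfrac1j\divis(\partial^jf).
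\]
Outside the support of $A$ this divisor is effective. By (a), its coefficient
along each prime divisor has limit inferior $0$. Pass to a subsequence along which
the coefficient of $E$ tends to $0$. Then
$\pi^*\Delta\cdot\gamma=\Delta_j\cdot\gamma\ge-o(1)$, so $\Delta\cdot C\ge0$. If
$n=1$, take degrees of the $\Delta_j$ on $Y$ instead.
\end{proof}

\begin{corollary}\label{C:degrees}
Let $\partial$ be a derivation of a polynomial ring in finitely many variables
over a field of characteristic zero, linear over that field. For any polynomial
$f$ which is killed by no power of $\partial$, the number
$\limsup_j\deg(\partial^jf)/j$ is rational.
\end{corollary}
\begin{proof}
Extend scalars to an algebraic closure, and take $v=-\deg$.
\end{proof}

\begin{remark}
Rationality is not a property of all differentially algebraic series. The series
$\sum_{(i,j)\in\ZZ^2}s^{i^2+2ij}t^{i^2+j^2}$ is a specialization of a theta
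constant of genus two, so it satisfies an algebraic differential equation in $t$
\cite{BZ}. The degrees in $s$ of its coefficients grow at the rate
$(1+\sqrt5)/2$.
\end{remark}

\section{Flows on higher-dimensional spaces}

We now allow arbitrary initial conditions. Hypothesis~\ref{H:zero} is no longer in
force.

\subsection{Approximate solutions}

In this subsection the residual characteristic is arbitrary. We begin with a weak
form of the bounds of Dwork and Robba \cite{DR}.

\begin{lemma}\label{L:DR}
Let $A$ and $U$ be $n\times n$ matrices of series converging on $|t|<R$, with
$U'=AU$ and $U(0)=I$. Then for $\rho<R$ and $j\ge0$,
\[
|(U^{\pm1})^{(j)}(0)|\rho^j\le\max\{1,\rho|A|_\rho\}^{n-1}.
\]
\end{lemma}
\begin{proof}
Put $H=\max\{1,\rho|A|_\rho\}$ and write $U^{(j)}=G_jU$. From
$G_{j+1}=G_j'+G_jA$ we get $\rho^j|G_j|_\rho\le H^j$. Let $u$ be a row of $U$. Its
entries span a $K$-space of dimension $r\le n$. Killing one basis vector at a
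time, we annihilate this space by a product of $r$ operators $d/dt-w'/w$, with
each $w$ meromorphic. Both $w'/w$ and the operator $d/dt$ have norm at most
$\rho^{-1}$. By induction on $j$, it follows that
\[
u^{(j)}=\sum_{i<r}a_{ji}u^{(i)},\qquad|a_{ji}|_\rho\le\rho^{i-j}.
\]
Multiplying by $U^{-1}$ gives the same relation among the corresponding rows of
the $G_j$. Hence $\rho^j|G_j|_\rho\le H^{n-1}$ for all $j$, and we evaluate at
$t=0$. The matrix $U^{-1}$ converges as in Remark~\ref{R:basic}(a), and we apply
the same argument to its transpose.
\end{proof}

\begin{defn}
Let $F\in K\langle y_1,\dots,y_n\rangle^n$ be an analytic vector field on the
closed unit polydisc, with Gauss norm $|F|$, and let $|x|\le1$. Define $y$ and $U$
as in Definition~\ref{D:radius}. The \emph{confined radius} $R^\circ(F,x)$ is the
supremum of the $\rho\le1$ such that $y$ and $U$ converge on $|t|<\rho$ and
$|y|_\rho\le1$. (Other bounds on $y$ and $t$ are obtained by rescaling.)

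For the rest of this subsection, fix $H\ge\max\{1,|F|\}$.
\end{defn}

\begin{lemma}\label{L:shadow}
Let $\rho\le1$. Let $\tilde y$ be a vector and $\tilde U$ an invertible matrix over
$K\langle t/\rho\rangle$, with $\tilde y(0)=x$ and $\tilde U(0)=I$. Put
$\varepsilon_1=\tilde y'-F(\tilde y)$ and
$\varepsilon_2=\tilde U'-F'(\tilde y)\tilde U$. Suppose that
\[
|\tilde y|_\rho\le1,\qquad|\tilde U^{\pm1}|_\rho\le H^n,\qquad
\rho|\varepsilon_i|_\rho\le H^{-4n-1}\quad(i=1,2).
\]
Then $R^\circ(F,x)\ge\omega\rho$.
\end{lemma}
\begin{proof}
Put $\eta=H^{-3n-1}$ and work in
$K\langle t/\rho,w_1/\eta,\dots,w_n/\eta\rangle$. The substitution
$y=\tilde y+\tilde Uw$ turns the system into $w'=h(t,w)$, where
\[
h=\tilde U^{-1}\bigl(F(\tilde y+\tilde Uw)-F(\tilde y)-F'(\tilde y)\tilde Uw
-\varepsilon_1-\varepsilon_2w\bigr).
\]
We have $|\tilde Uw|\le H^n\eta\le1$ and
\[
\rho|h|\le H^n\max\{H^{2n+1}\eta^2,\,H^{-4n-1}\}=\eta.
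\]
So the derivation $D=\partial/\partial t+\sum_ih_i\,\partial/\partial w_i$ has
norm at most $\rho^{-1}$. The solution with initial value $w_0$ is
$\sum_j(D^jw)(0,w_0)t^j/j!$. It converges, and is bounded by $\eta$, for
$|t|<\omega\rho$ and $|w_0|\le\eta$. Hence the solution $y$ with initial value
$x+w_0$ is analytic and bounded by $1$ in this region. Its derivative with respect
to $w_0$ at $w_0=0$ is $U$.
\end{proof}

\begin{prop}\label{P:approx}
For $N\ge1$, put
\[
R_N(F,x)=\min_{1\le j\le N}\Bigl\{1,\ |y^{(j)}(0)|^{-1/j},\
\bigl(H^{-n}|(U^{\pm1})^{(j)}(0)|\bigr)^{-1/j}\Bigr\}.
\]
Then
\[
\omega^2H^{-(5n+2)/N}R_N(F,x)\le R^\circ(F,x)\le R_N(F,x).
\]
\end{prop}
\begin{proof}
The upper bound follows from Lemma~\ref{L:DR}. For the lower bound, we may assume
$H>1$ by continuity in $H$. Let $\tilde y,\tilde U,\tilde V$ be the Taylor
polynomials of degree $N$ of $y,U,U^{-1}$. At $\rho_1=\omega R_N(F,x)$, their norms
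are at most $1,H^n,H^n$ respectively. Hence
\[
\rho_1|\varepsilon_i|_{\rho_1}\le H^{n+1},\qquad
|\tilde V\tilde U-I|_{\rho_1}\le H^{2n}.
\]
The series $\varepsilon_1$, $\varepsilon_2$ and $\tilde V\tilde U-I$ are divisible
by $t^N$. So at $\rho=H^{-(5n+2)/N}\rho_1$, we have
$\rho|\varepsilon_i|_\rho\le H^{-4n-1}$ and $|\tilde V\tilde U-I|_\rho<1$. In
particular, $\tilde U$ is invertible and $|\tilde U^{-1}|_\rho\le H^n$. Now apply
Lemma~\ref{L:shadow}.
\end{proof}

\begin{lemma}\label{L:stable}
Suppose that $p=0$.
\begin{enumerate}
\item[(a)] If $|F-\tilde F|\le H^{-5n-1}$, then
$R^\circ(F,x)=R^\circ(\tilde F,x)$.
\item[(b)] If $|x-x'|\le H^{-5n-2}$, then $R^\circ(F,x)=R^\circ(F,x')$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\rho<R^\circ(F,x)$, Lemma~\ref{L:DR} gives $|U^{\pm1}|_\rho\le H^n$. So
$(y,U)$ satisfies the hypotheses of Lemma~\ref{L:shadow} for $\tilde F$. By
symmetry we obtain (a). For (b), apply (a) to $\tilde F(y)=F(y+x'-x)$.
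\end{proof}

\subsection{Variation for polynomial systems}

\begin{notation}
Fix $n,d\ge1$. Let $S$ be the affine space over $\ZZ$ whose points are the pairs
$z=(F,x)$, where $F$ is a system of $n$ polynomials of degree at most $d$ in $n$
variables and $x$ is an initial condition. For a tuple $a$ of polynomials on $S$,
let $\nabla^\mu a$ be the tuple of all partial derivatives of order $\mu$ of its
entries. For a point $z$ of any affine space and $\eta>0$, let $z_\eta$ be the
Gauss point of the polydisc with center $z$ and radius $\eta$. If $p=0$, then
\begin{equation}\label{E:gauss}
|a(z_\eta)|=\max_\mu|\nabla^\mu a(z)|\eta^\mu.
\end{equation}
\end{notation}

\begin{theorem}\label{T:main}
There exist $m\ge1$ and finite tuples $a,b$ of nonzero polynomials on $S$ with
integer coefficients, such that the following hold for every nonarchimedean field
$K$ with $p=0$.
\begin{enumerate}
\item[(a)] (Continuity) The function $1/R$ is continuous on the analytification
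of $S_K$.
\item[(b)] (Finiteness) Let $z=(F,x)\in S(K)$, and let $\mu$ be the least integer
with $\nabla^\mu a(z)\ne0$. Then
\[
R(F,x)^{-m}=\frac{|\nabla^\mu b(z)|}{|\nabla^\mu a(z)|}.
\]
\item[(c)] (Polyhedrality) Fix $F$ over $K$. For $r\in\RR^n$, let $x(r)$ be the
Gauss point with $|y_i|=e^{-r_i}$. Then $-\log R(F,x(r))$ is either identically
$-\infty$, or the maximum of finitely many affine functions of $r$ with slopes in
$\frac1m\ZZ^n$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Remark~\ref{R:basic}(b), $R$ is the radius of the flow of a single vector field
$\Phi$ on $S$, with integer coefficients. Write $z(t)$ for its trajectory from
$z$.

\textbf{Step 1.} We prove (a). Fix $B_0,\rho_0\ge1$. By Corollary~\ref{C:zeros},
there is a constant $B\ge B_0$ such that $|z(t)|_\rho\le B$ whenever $|z|\le B_0$
and $\rho<\min\{R(z),\rho_0\}$. Take scalars $\beta,\tau$ in an extension field
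with $|\beta|=B$ and $|\tau|=\rho_0$, and put
$\hat\Phi(u)=\tau\beta^{-1}\Phi(\beta u)$. Then
\[
\min\{R(z),\rho_0\}=\rho_0R^\circ(\hat\Phi,z/\beta)\qquad(|z|\le B_0).
\]
Each $R_N(\hat\Phi,z/\beta)$ is a continuous function of the absolute values of
finitely many integer polynomials at $z$. Since $\omega=1$, these functions
converge uniformly to $R^\circ(\hat\Phi,z/\beta)$ by Proposition~\ref{P:approx}.
So $\min\{R,\rho_0\}$ is continuous and positive for every $\rho_0$, which gives
(a).

\textbf{Step 2.} We construct $a$ and $b$. Take $k=\overline\QQ$ with the trivial
absolute value, and $L=k(S)$. At a divisorial valuation $v$, Remarks
\ref{R:basic}(c) and \ref{R:poles} show that $-\log R$ is the maximum of the
functions $\psi$ attached to $y_1,\dots,y_n$. (No $y_i$ is killed by a power of
the derivation, as one sees by specializing to $F(y)=y$.) By
Theorem~\ref{T:birational}, each of these functions has the form $v(\Delta)$.

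Write a multiple $m\Delta$ as a difference of two very ample divisors. Take bases
$b,a$ of their spaces of sections, viewed inside $L$, and clear denominators. This
gives $e^{mv(\Delta)}=|b|/|a|$. We may use the same $m$ for all the $y_i$.
Functions of the form $|b|/|a|$ are closed under taking maxima, by passing to a
common denominator. We thus obtain tuples of nonzero polynomials over $k$ with
\begin{equation}\label{E:identity}
|b|=R^{-m}|a|
\end{equation}
at all divisorial valuations. Since $\Phi$ is defined over $\QQ$, the identity
persists if we enlarge $a$ and $b$ by their Galois conjugates. The norm of a tuple
depends only on its $k$-span, so we may then take $a$ and $b$ over $\ZZ$.

\textbf{Step 3.} We prove (b). Divisorial valuations are dense in the
analytification of $S_k$. Indeed, any point $z$ is the limit of the $z_\eta$, which
are valuations of $L$. On finitely many given polynomials, a valuation of $L$
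agrees with a monomial (possibly trivial) valuation on a model where their
divisors have simple normal crossings, and the latter is a limit of divisorial
valuations. By (a), the identity \eqref{E:identity} therefore holds at every
point, and so over every $K$ with $p=0$.

Apply \eqref{E:identity} at $z_\eta$ and let $\eta\to0$. By \eqref{E:gauss}, we
have $|a(z_\eta)|=|\nabla^\mu a(z)|\eta^\mu$ for small $\eta$. By (a), the ratio
$|b(z_\eta)|/|a(z_\eta)|$ tends to the finite limit $R(z)^{-m}$. Hence
$\nabla^ib(z)=0$ for $i<\mu$, and the limit is
$|\nabla^\mu b(z)|/|\nabla^\mu a(z)|$.

\textbf{Step 4.} We prove (c). The points $x(r)$ are norms on $K[y]$, so $\mu$
does not depend on $r$. By (b), $-m\log R(F,x(r))$ is either identically $-\infty$
or a difference of two polyhedral functions with integer slopes. By
Remark~\ref{R:basic}(c), $-\log R(F,x(r))$ is the limit superior of the convex
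functions $\frac1j\log|(\partial^jy)(x(r))|$. So it is convex, and (c) follows.
\end{proof}

\begin{remark}
By (a) and Remark~\ref{R:basic}(c), $R(F,x)$ is the limit as $\eta\to0$ of the
radius of convergence of the solution starting at the generic point $x_\eta$. It
can thus be defined without reference to the variational equation.
\end{remark}

\begin{corollary}
As $\partial$ ranges over the polynomial vector fields of degree at most $d$ in $n$
variables, over all fields of characteristic zero, the quantity
$\max_i\limsup_j\deg(\partial^jy_i)/j$ takes only finitely many values.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{T:main}(b) at the generic point, with the absolute value
$e^{\deg}$. If the quantity is not $-\infty$, then $m$ times it is a difference of
degrees of polynomials, and these degrees are bounded in terms of $a$ and $b$.
\end{proof}

Integrable systems with several independent variables are handled by the generic
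rotation of \cite[\S2.4]{KX}.

\begin{corollary}
Let $\partial_1,\dots,\partial_l$ be commuting polynomial vector fields over $K$,
with $p=0$. Consider the set of $(r,s)\in\RR^n\times\RR^l$ for which the joint flow
$\sum_\alpha(\partial^\alpha y)(x(r))t^\alpha/\alpha!$ converges on the open
polydisc $|t_i|<e^{-s_i}$. This set is defined by finitely many affine inequalities
with integer slopes.
\end{corollary}
\begin{proof}
Adjoin unknowns $u_1,\dots,u_l$ with derivative zero, and consider the vector field
$\sum_iu_i\partial_i$. The set in question is where its radius at the Gauss point
of $(r,s)$ is at least $1$. Apply Theorem~\ref{T:main}(c).
\end{proof}

\subsection{Variation for analytic systems}

\begin{notation}\label{N:flat}
Let $m,a,b$ be as in Theorem~\ref{T:main}, and let $C\ge1$ be as in
Corollary~\ref{C:zeros} with $d'=1$. For $z=(F,x)\in S(K)$ with $|x|\le1$, where
$K$ has any residual characteristic, define $\mu$ as before and put
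\[
R^\flat(F,x)=\min_{1\le j\le C}\Bigl\{1,\ |y^{(j)}(0)|^{-1/j},\
\bigl(|\nabla^\mu a(z)|/|\nabla^\mu b(z)|\bigr)^{1/m}\Bigr\}.
\]
If $p=0$, those two results show that $R^\circ(F,x)=R^\flat(F,x)$.
\end{notation}

\begin{theorem}\label{T:analytic}
Suppose that $p=0$, and let $F\in K\langle y_1,\dots,y_n\rangle^n$. There exist
$m'\ge1$ and finite tuples $a',b'$ of polynomials over $K$, neither having a common
zero, such that
\[
R^\circ(F,x)^{m'}=|a'(x)|/|b'(x)|
\]
at every point $x$ of the Berkovich closed unit polydisc.
\end{theorem}
\begin{proof}
Put $H=\max\{1,|F|\}$. By Lemma~\ref{L:stable}(a), we may assume that $F$ is
polynomial, so that $R^\circ=R^\flat$. At the points which are norms on $K[y]$, the
integer $\mu$ is constant. At these points we therefore have
$(R^\circ)^{m'}=|a''|/|b''|$, for some $m'$ and some tuples $a'',b''$ of nonzero
polynomials. Choose $c\in K^\times$ with $\eta=|c|\le H^{-5n-2}$. For any $x$, the
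point $x_\eta$ is a norm, and $R^\circ(F,x)=R^\circ(F,x_\eta)$ by
Lemma~\ref{L:stable}(b). By \eqref{E:gauss}, we may take for $a'$ the union of the
tuples $c^i\nabla^ia''$, and likewise for $b'$. Each of these unions contains a
nonzero constant.
\end{proof}

\begin{remark}
The theorem carries over to a vector field $\partial$ on any smooth strictly
affinoid space $X$ with trivial tangent bundle, such as a polyannulus. Embed $X$
in a unit polydisc, with ideal $J$. The module $J/J^2$ is stably free, so after
adding coordinates it has a basis $h_1,\dots,h_c$. Choose vector fields $\xi_i$ on
the polydisc with $\xi_i(h_l)\equiv\delta_{il}\pmod J$. If $\tilde\partial$ extends
$\partial$, then so does $\tilde\partial-\sum_i\tilde\partial(h_i)\xi_i$, and this
extension maps each $h_l$ into $J^2$. Its variational equation normal to $X$ is
thus trivial. Since integration preserves radii of convergence, its confined
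radius at a point of $X$ is the one defined by the flow and the variational
equation on $X$ itself.
\end{remark}

\subsection{Positive residual characteristic}\label{S:p}

The function $R^\flat$ is given by one expression for all fields. When $p>0$, it
still determines the order of magnitude of the radius.

\begin{theorem}\label{T:p-adic}
Given $n,d$ and $\epsilon>0$, there is an integer $D\ge1$ with the following
property. Let $K$ be any nonarchimedean field, let $(F,x)\in S(K)$ with $|x|\le1$,
and put $H=\max\{1,|F|\}$. Then
\[
|D|\,\omega^2H^{-\epsilon}\le\frac{R^\circ(F,x)}{R^\flat(F,x)}
\le|D|^{-1}H^{\epsilon}.
\]
\end{theorem}
\begin{proof}
We may assume that $\epsilon=(5n+2)/N$ for an integer $N$. When $p=0$,
Proposition~\ref{P:approx} gives
\begin{equation}\label{E:transfer}
H^{-\epsilon}R_N\le R^\flat\le R_N.
\end{equation}
After raising to a power, \eqref{E:transfer} is a Boolean combination of
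inequalities between absolute values of integer polynomials in $(F,x)$. The theory
of algebraically closed, nontrivially valued fields of residual characteristic
zero is complete \cite{Rob}. So \eqref{E:transfer} holds for $|x|\le1$ over every
valued field of residual characteristic zero, of any rank.

We claim that for some $D$, both inequalities in \eqref{E:transfer} hold over every
$K$ up to a factor $|D|^{-1}$. If not, choose for each $j$ a counterexample with
$D=j!$, and form a nonprincipal ultraproduct. There one of the inequalities fails
by a factor greater than $|D|^{-1}$ for every $D$. Divide the value group by the
convex subgroup generated by $|\QQ^\times|$. The resulting valuation has residual
characteristic zero, and the inequality still fails, a contradiction. The theorem
follows from the claim and Proposition~\ref{P:approx}.
\end{proof}

\begin{example}
There can be no exact formula when $p>0$. The system $y_1'=-y_1^2$,
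$y_2'=\lambda y_1y_2$ with $x=(1,1)$ has the solution
$((1+t)^{-1},(1+t)^\lambda)$. Its confined radius equals $1$ if and only if
$\lambda\in\ZZ_p$, and $\ZZ_p$ is not a semialgebraic subset of $\CC_p$.
\end{example}

For analytic coefficients, even piecewise affinity along Gauss points fails when
$p>0$. By \cite[Theorem~2.2.6]{KX}, the logarithm of the radius of a module on an
annulus, taken with respect to a derivation of the base field, is continuous, and
is piecewise affine where the radius is not maximal. Whether it is piecewise affine
everywhere is left open in \cite[Remark~2.2.8]{KX}. The answer is negative already
in rank one.

\begin{prop}
Normalize $|p|=1/p$. Let $K$ be the completion of $\CC_p(u)$ for the $1$-Gauss
norm, with $\partial=d/du$. Choose $\pi,c_1,c_2,\dots\in\CC_p$ with $|\pi|=\omega$
and $-\log|c_N|=r_N=2^{-N}\log p$. Let $M$ be the rank one $\partial$-differential
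module on $p^{-1}\le|t|\le1$ with generator $\mathbf v$ satisfying
\[
\partial\mathbf v=\pi t^{-1}\Bigl(\sum_{N\ge1}p^Nc_Nu^{p^N-1}\Bigr)\mathbf v.
\]
Let $e^{-f(r)}$ be its generic $\partial$-radius at $|t|=e^{-r}$. Then
\[
f(r)=\max_{N\ge1}p^{-N}\max\{0,r-r_N\}\qquad(0\le r\le\log p).
\]
In particular, $f$ is not piecewise affine in any neighborhood of $0$.
\end{prop}
\begin{proof}
By \cite[Corollary~1.4.20]{KX}, pullback along $u\mapsto u^p$ replaces an intrinsic
radius greater than $p^{-p/(p-1)}$ by its $p$-th root. The module defined by the
$N$-th term of the sum is the $N$-fold pullback of the module with coefficient
$\pi c_Nt^{-1}$. The latter has radius $\min\{1,e^{r_N-r}\}\ge p^{-1}$. So the
$N$-th term alone gives the function $f_N(r)=p^{-N}\max\{0,r-r_N\}$.

The terms of index at least $N$ together define the $N$-fold pullback of a module
whose coefficient has norm at most $p\omega$, and whose radius is therefore at
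least $p^{-1}$. So they give a function bounded by $p^{-N}\log p$. Now $M$ is the
tensor product of this tail and the modules defined by the earlier terms. By
\cite[Lemma~1.2.9(c)]{KX}, $f(r)=\max_Nf_N(r)$ whenever the maximum is positive and
attained only once. This excludes only countably many $r$, so the formula holds
everywhere by continuity. Finally, $f(0)=0$ and $f(r)>0$ for $r>0$, whereas
$f(r)/r\to0$ as $r\to0^+$.
\end{proof}

\end{document}
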